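\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{General curves and twisted one-forms on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sernesi's bound $g\le 19$ for a general curve moving on a surface of general type that satisfies the Castelnuovo inequality. Riemann--Roch for the bundle $\Omega^1_Y(K_Y+C)$ replaces the deformation theory of fibrations. A separate argument treats pencils with non-reduced members, for which the original proof has a gap.
\end{abstract}

\section*{Introduction}

\textbf{Notation.} The ground field is $\mathbb C$. Surfaces are nonsingular and projective, $C$ is a nonsingular connected curve of genus $g\ge3$, and $M_g$ is the moduli space of such curves. For the surface $Y$ we abbreviate $K=K_Y$, $\chi=\chi(\OO_Y)$ and $p_g=p_g(Y)$.

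\medskip

Following Sernesi \cite{S}, we call a curve $C\subset Y$ \emph{general} if the pair $(Y,C)$ belongs to a smooth family of pairs $(Y_u,C_u)$, over a connected nonsingular base dominating $M_g$, with $\dim|C_u|\ge\dim|C|$ for all $u$. Our purpose is to reprove his main result \cite[Theorem 7.1]{S}.

\begin{theorem}[Sernesi]\label{main}
Let $C$ be a general curve of genus $g\ge 3$ on a surface $Y$ of general type, whose minimal model $Z$ has $K_Z^2\ge3\chi(\OO_Z)-10$. Then $g\le19$ in each of the following cases:
\begin{itemize}
\item[(a)] $\dim|C|\ge2$;
\item[(b)] $\dim|C|=1$, $h^0(K-C)=0$ and $C^2\ge (g-1)/2$;
\item[(c)] $\dim|C|=1$ and $h^1(\OO_C(2C))=0$.
\end{itemize}
\end{theorem}

The proof in \cite{S} rests on the inequality
\begin{equation}\label{sernesi}
10\chi-2K^2\ge 4(g-1)-C^2-h^0(K-C).
\end{equation}
It is obtained there by turning a pencil in $|C|$ into a fibration $f:X\to\PP^1$, developing the deformation theory of $f$ by means of relative Ext sheaves, and counting parameters. We observe that \eqref{sernesi} just says
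\[
\chi(\Omega^1_Y(K+C))\le h^0(K-C),
\]
and that the sections of this bundle can be written down. A section restricts on $C$ to a quadratic differential that annihilates every deformation of $C$ induced by a deformation of $(Y,C)$. For a general curve this differential must vanish. Hence the section is a multiple of $s_0\,ds_1-s_1\,ds_0$, for every pencil $\langle s_0,s_1\rangle$ containing $C$. Together with the Brill--Noether inequality, this proves the theorem unless $|C|$ is a pencil with a non-reduced member.

That last case takes longer, and the argument of \cite{S} does not cover it. Proposition 1.7 there (we use the numbering of the arXiv version) relies on $R^1f_*N=0$, where $N$ is the cokernel of $T_X\to f^*T_{\PP^1}$. But if $H$ is a multiple component of a fibre, then $\OO_H$ is a quotient of $N$, so $R^1f_*N\ne0$ whenever $p_a(H)>0$. We do not claim \eqref{sernesi} for such pencils, but we prove Theorem \ref{main} for them as well.

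The duality behind our argument is the one used by Beauville \cite[\S5]{B} for curves on K3 surfaces. The reduction step in \S\ref{s3}, and the idea of applying Brill--Noether theory to the restriction of $K_Z$, come from \cite{S}. We need neither the Clifford index of a general curve nor Petri's theorem, both of which are used there, and we assume no result of \cite{S}.

The theorem is related to the Kodaira dimension of $M_g$. This space is of general type for $g\ge22$ \cite{HM,EH,FJP}. A recent preprint of Farkas \cite{F} proves the same for $g=19,20$, and gives for $g=21$ a calculation described there as still virtual. None of these much deeper results is used here.

In \S\ref{s1} we prove the vanishing statement, and in \S\ref{s2} we compute the sections of $\Omega^1_Y(K+C)$. Theorem \ref{main} is deduced in \S\ref{s3}, apart from pencils with non-reduced members, which occupy \S\ref{s4}.

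\section{General curves}\label{s1}

\begin{definition}
A curve is \emph{generic} if its moduli point lies on no proper closed subvariety of $M_g$ defined over $\Qbar$.
\end{definition}

There are only countably many such subvarieties. So if an irreducible family of nonsingular curves dominates $M_g$, or has one generic member, then its very general member is generic.

It suffices to prove Theorem \ref{main} for generic curves. Indeed, we may replace $(Y,C)$ by a very general $(Y_u,C_u)$. This preserves $C^2$, $\chi$ and the plurigenera \cite{I}, hence also the Kodaira dimension and $K_Z^2$. By semicontinuity it preserves $\dim|C|$ and the vanishing hypotheses.

We use two classical properties of a generic curve $C$. The second is needed only in \S\ref{s4}.
\begin{itemize}
\item[(BN)] Every line bundle $L$ on $C$ has $h^0(L)h^1(L)\le g$ \cite{GH}. In particular $\deg L\ge g/2+1$ if $h^0(L)\ge2$, and $\deg L\ge 2g/3+2$ if $h^0(L)\ge3$.
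\item[(Z)] A non-zero holomorphic differential on $C$ has at least $g-1$ distinct zeros. This holds because curves with a differential having $k$ distinct zeros, taken up to scalars, depend on $2g-2+k$ parameters \cite{KZ}.
\end{itemize}

In the next statement only the case $\Sigma=0$ is needed before \S\ref{s4}.

\begin{prop}\label{van}
Let $C$ be a generic curve on a surface $X$, and let $\Sigma$ be a simple normal crossing divisor disjoint from $C$. Then the restriction map
\[
H^0\bigl(\Omega^1_X(\log\Sigma)(K_X+C)\bigr)\longrightarrow H^0(\omega_C^{2})
\]
is zero.
\end{prop}

\begin{proof}
The triple $(X,\Sigma,C)$ is defined over a finitely generated extension of $\Qbar$. It is therefore the fibre, at a $\Qbar$-generic point $b$, of a smooth family of such triples over a nonsingular $\Qbar$-variety. As $C$ is generic, this variety dominates $M_g$. By generic smoothness the Kodaira--Spencer map of the family of curves is onto at $b$. That map factors through $H^1(T_X(-\log(\Sigma+C)))$. Hence in the cohomology sequence of
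\[
0\to T_X(-\log\Sigma)(-C)\to T_X(-\log(\Sigma+C))\to T_C\to0
\]
the coboundary $H^1(T_C)\to H^2(T_X(-\log\Sigma)(-C))$ is zero. Its transpose under Serre duality is the restriction map.
\end{proof}

\section{The main estimate}\label{s2}

Let $Y$ be of general type and $C\subset Y$. Put $e=e(Y,C):=\chi(\Omega^1_Y(K+C))$. By duality $e=\chi(T_Y(-C))=\chi(T_Y)-\chi(T_Y|_C)$, so Riemann--Roch gives
\begin{equation}\label{RR}
e=2K^2-10\chi+4(g-1)-C^2 .
\end{equation}
Since $Y$ has no non-zero vector fields, $h^2(\Omega^1_Y(K+C))=h^0(T_Y(-C))=0$. Thus
\begin{equation}\label{eh}
e\le h^0(\Omega^1_Y(K+C)).
\end{equation}

\begin{theorem}\label{est}
Let $C\subset Y$ be generic.
\begin{itemize}
\item[(i)] If $\dim|C|=1$, then $H^0(\Omega^1_Y(K+C))\cong H^0(K-C+D)$, where $D=\sum_{F\in|C|}(F-F_\red)$.
\item[(ii)] If $\dim|C|\ge2$, then $H^0(\Omega^1_Y(K+C))=0$ and $H^0(K-C)=0$.
\end{itemize}
\end{theorem}

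\begin{proof}
Take a pencil $\langle s_0,s_1\rangle\subset H^0(\OO_Y(C))$ containing $C$, and put
\[
W=s_0\,ds_1-s_1\,ds_0\in H^0(\Omega^1_Y(2C)).
\]
The divisor of zeros of $W$ is $\sum(F-F_\red)$, summed over the pencil. By Proposition \ref{van}, any $\eta\in H^0(\Omega^1_Y(K+C))$ restricts to zero on a very general member of the pencil. So $\eta=\theta W$ for a rational section $\theta$ of $\OO_Y(K-C)$. Such a product is regular exactly when the poles of $\theta$ are bounded by the zeros of $W$. This proves (i).

If $\dim|C|\ge2$, then $|C|$ is not composed with a pencil, because its general member is irreducible. So two pencils containing $C$ give forms with $W\wedge W'\ne0$, and therefore $\eta=0$. Finally, multiplication by $W$ embeds $H^0(K-C)$ in $H^0(\Omega^1_Y(K+C))$.
\end{proof}

\section{Curves on surfaces of general type}\label{s3}

Let $(Y,C)$ be as in Theorem \ref{main}, with $C$ generic, and put $n=C^2$. Each of (a), (b), (c) implies
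\begin{equation}\label{star}
\dim|C|\ge1,\qquad h^0(K-C)=0,\qquad n\ge (g-1)/2 .
\end{equation}
In case (a) use Theorem \ref{est}(ii), and (BN) for $\OO_C(C)$. In case (c) we have $2n-g+1=h^0(\OO_C(2C))\ge1$. Moreover, since $C$ moves, a non-empty $|K-C|$ would have a member not containing $C$. This would give a non-zero element of $H^0(\omega_C(-2C))=H^1(\OO_C(2C))^\vee$.

From now on we use only \eqref{star} and the inequality
\[
j:=K_Z^2-3\chi+10\ge0 .
\]
Contracting a $(-1)$-curve $E$ with $EC\le1$ maps $C$ isomorphically onto its image, preserves $h^0(K-C)$, and does not decrease $n$ or $\dim|C|$. So we may assume that $EC\ge2$ for every $(-1)$-curve $E$.

Let $Y\to Z$ consist of $\delta$ blow-ups, and write $K=K_0+R$, where $K_0$ is the pull-back of $K_Z$. The divisor $R$ is the sum of the total transforms of the $\delta$ exceptional curves. Each of these contains a $(-1)$-curve and $C$ is nef, so
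\[
\rho:=RC\ge2\delta .
\]
Since $K^2=K_Z^2-\delta$, formula \eqref{RR} becomes
\begin{equation}\label{e2}
e=2j-20-4\chi+4(g-1)-n-2\delta .
\end{equation}
Put $h=h^0(\OO_C(K_0))$ and $r=h^1(\OO_C(K_0))=h^0(\OO_C(C+R))\ge1$. The vanishing of $h^0(K-C)$ and Riemann--Roch give
\begin{equation}\label{hr}
h\ge p_g\ge\chi-1,\qquad n+\rho=g-1+r-h .
\end{equation}

\begin{lemma}\label{low}
We have $e\ge(3g-59)/2$. If $r\ge3$, then $e\ge 2g-30$.
\end{lemma}

\begin{proof}
By \eqref{e2} and \eqref{hr}, $e\ge3g-27-(3h+r)$. If $r=1$, then $h\le g-n\le(g+1)/2$. If $r=2$, then $h\le g/2$ by (BN). In both cases $3h+r\le(3g+5)/2$. If $r\ge3$ and $h\ge1$, then $3h+r\le hr+3\le g+3$ by (BN). If $h=0$, then $3h+r=g-1-K_0C\le g+3$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\dim|C|\ge2$, or if $|C|$ is a pencil whose members are all reduced, then $e\le0$ by \eqref{eh} and Theorem \ref{est}. Lemma \ref{low} gives $3g\le59$, that is, $g\le19$. The remaining case is Proposition \ref{nonred} below.
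\end{proof}

\section{Pencils with non-reduced members}\label{s4}

We keep the assumptions and notation of \S\ref{s3}.

\begin{prop}\label{nonred}
If $|C|$ is a pencil with a non-reduced member, then $g\le19$.
\end{prop}

Throughout this section we suppose that $|C|$ is such a pencil and that $g\ge20$, so $n\ge10$. Allowing logarithmic poles in the argument of \S\ref{s2} shows that the multiple components must account for all of $e$. Halving their multiplicities then produces a moving curve whose canonical degree is too small for Clifford's theorem.

First, $Y$ is regular (compare \cite[Theorem 6.5]{S}). If $p_g=0$, this follows from $\chi\ge1$. Otherwise, by \eqref{star}, some section of $\OO_Y(K+C)$ does not vanish identically on $C$. Multiplying by it and applying Proposition \ref{van}, we see that every holomorphic $1$-form restricts to zero on $C$. This restriction is injective, because $C$ is nef and big.

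Consequently $h^0(\OO_C(C))=1$. We set
\[
p:=g-n=h^0(\OO_C(K)),\qquad t:=p-p_g\ge0 .
\]
Then \eqref{e2} reads
\begin{equation}\label{e3}
e=3n-28+2j+4t-2\delta .
\end{equation}

For a divisor $G$ on any surface $S$, put $\kappa(G)=\frac12(K_SG-G^2)$. Thus $\kappa(G+G')=\kappa(G)+\kappa(G')-GG'$, and $\kappa(C)=p-1$. For effective $G$, let $\sigma(G)=\sum\kappa(H)$, summed over the distinct irreducible components $H$ of $G$. On $Y$ we also put
\[
x(G)=\kappa(C)-\kappa(C-G)=\tfrac12(KG+G^2)-CG .
\]
By Riemann--Roch,
\begin{equation}\label{chi}
\chi(\OO_Y(C-G))=2-t+x(G).
\end{equation}
For $F\in|C|$ the definitions give
\begin{equation}\label{sig}
p-\sigma(F)=x(F-F_\red)+1-\sum HH',
\end{equation}
where the sum runs over unordered pairs of distinct components of $F$. As $F$ is connected, this sum is positive unless $F_\red$ is irreducible.

Since $C$ is nonsingular, at most one member of $|C|$ is singular at any given base point. So multiple components of different members are disjoint. Note that $x$ is additive on disjoint divisors.

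\begin{lemma}\label{log}
We have $e+t\le\sum_F\,(p-\sigma(F))$, summed over the non-reduced members of $|C|$.
\end{lemma}

\begin{proof}
Blow up the $n$ base points, including infinitely near ones, to get $f:X\to\PP^1$. Let $\Phi$ be a nonsingular fibre, and let $\Phi_i=f^*u_i$, $1\le i\le k$, be the non-reduced fibres. Let $\mathcal A$ be the $\OO_X$-module of rational $1$-forms generated by $\Omega^1_X$ and the forms $dz/z$, where $z$ is a local equation of a component $H$ of some $\Phi_i$. (Such sheaves appear in \cite{CHKS}.) We have $\mathcal A/\Omega^1_X=\bigoplus\OO_H$ and $\chi(\OO_H(K_X+\Phi))=\kappa(H)$. Also $e(X,\Phi)=e-n$ by \eqref{RR}. So, as in \eqref{eh},
\[
h^0(\mathcal A(K_X+\Phi))\ge e-n+\textstyle\sum_i\sigma(\Phi_i).
\]
Apply Proposition \ref{van} on an embedded resolution of $\sum\Phi_i$. It shows that every section of $\mathcal A(K_X+\Phi)$ restricts to zero on a very general fibre, and so is proportional to $df$. Outside a finite set, $f^*\omega_{\PP^1}(\sum u_i)\cong\OO_X((k-2)\Phi)$ is a subbundle of $\mathcal A$. Therefore
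\[
h^0(\mathcal A(K_X+\Phi))\le h^0(K_X+(k-1)\Phi)\le p_g+(k-1)g .
\]
The two estimates give $e+t\le\sum_i(g-\sigma(\Phi_i))$.

Let $F_i\in|C|$ correspond to $\Phi_i$. Blowing up a point of multiplicity $\mu$ on $H$ raises $\kappa(H)$ by $\mu(\mu+1)/2$, and the new exceptional curve has $\kappa=0$. Hence $g-\sigma(\Phi_i)\le p-\sigma(F_i)$, strictly if a component of $F_i$ is singular at a base point.

It remains to see that the terms with $F_i$ reduced are $\le0$. If $F_i$ is reducible, this follows from \eqref{sig}. If $F_i$ is irreducible, then $p-\sigma(F_i)=1$, and $F_i$ is singular at a base point because $\Phi_i$ is not reduced.
\end{proof}

Put $\iota=1$ if some member of $|C|$ has the form $mH$ with $H$ irreducible and $m\ge2$, and $\iota=0$ otherwise. Such a member is singular at every base point, so it is unique, and $m^2$ divides $n$.

\begin{lemma}\label{bounds}
We have $n\le13$, and $\iota=0$ unless $n=12$. Moreover
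\[
n+j+2t-\delta\le13+\iota,\qquad j+2t-\delta\le3,\qquad \rho\le t+1,\qquad t\le2,\qquad \delta\le\min(t,1).
\]
\end{lemma}

\begin{proof}
Let $D=\sum(F-F_\red)$. Lemma \ref{log}, \eqref{sig} and \eqref{chi} give
\[
e\le x(D)+\iota-t\le h^0(C-D)+h^0(K-C+D)-2+\iota .
\]
Let $B$ be the divisor of degree $n$ cut on $C$ by the other members of the pencil. Then $D|_C\le B-B_\red$, so
\[
\OO_C(K-iC+D)\subset\omega_C(-iB-B_\red).
\]
Fix $y\in B$. A non-zero differential vanishing on $2B+B_\red+y$ would have at most $2g-3-2n\le g-2$ distinct zeros, contrary to (Z). So the right-hand bundle has $h^0\le1$ for $i=2$, and $h^0=0$ for $i\ge3$. Thus $h^0(K-2C+D)\le1$. Also $h^0(C-D)\le1$, and these two numbers are not both positive, since $h^0(K-C)=0$. Hence
\[
h^0(C-D)+h^0(K-C+D)\le1+h^0(\omega_C(-B-y))\le1+\min(n,p).
\]
The last step is clear if $p\le n$. Otherwise $g=2n+1$, and $h^0(B+y)=1$ by (BN). We have proved
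\begin{equation}\label{apriori}
e\le\min(n,p)-1+\iota .
\end{equation}

If $r\ge3$, Lemma \ref{low} and \eqref{apriori} force $g=20$, $n=10$ and $\iota=1$. This is impossible because $10$ is squarefree. So $r\le2$, and \eqref{hr} gives $2\delta\le\rho\le t+1$. In particular $\delta\le t$.

By \eqref{e3} and \eqref{apriori}, $n+j+2t-\delta\le13+\iota$. Thus $10\le n\le14$, and $\iota=1$ is possible only for $n=12$. It follows that $n\le13$ and $j+2t-\delta\le3$. With $2\delta\le t+1$, this gives $t\le2$ and $\delta\le1$.
\end{proof}

In particular $g\le27$. Put $w=3$ if $g\le23$, and $w=4$ otherwise. This is the largest integer with $w(w+2)\le g$, and $g-2w\ge14$.

\begin{lemma}\label{cliff}
If $G$ is effective and $x(G)\ge t+1$, then
\[
K_0G\ge g+3-2w+t-\rho-j .
\]
The inequality is strict if $x(G)\ge t+2$.
\end{lemma}

\begin{proof}
Let $P=K-C+G$. As $G\neq0$, we have $h^0(C-G)\le1$, so \eqref{chi} gives $h^0(P)\ge x(G)+1-t\ge2$. Since $K_0^2=3p_g-7+j$ and $K_0C=2g-2-n-\rho$, the inequality to be proved is
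\[
K_0P\ge2(p_g-w-1).
\]
Let $\Gamma$ be a component of a general member of the moving part of $|P|$. Then $h^0(\Gamma)\ge2$, because $Y$ is regular.

We claim that $w':=h^0(K_0-\Gamma)\le w$. We may assume $w'>0$. Then $H^0(\Gamma)$ and $H^0(K_0-\Gamma)$ restrict injectively to $C$, since $h^0(K-C)=0$. By (BN), $\Gamma C\ge g/2+1$, so $(K_0-\Gamma)C\le g-3$. Applying (BN) again gives $w'(w'+2)\le g$, as claimed.

Thus $h^0(\OO_\Gamma(K_0))\ge p_g-w$. The bundle $\omega_\Gamma(-K_0)=\OO_\Gamma(\Gamma+R)$ has a non-zero section. Clifford's theorem for integral curves \cite[Appendix]{EKS} and the nefness of $K_0$ give
\[
K_0P\ge K_0\Gamma\ge2(p_g-w'-1)\ge2(p_g-w-1).
\]
Suppose that equality holds and $h^0(P)\ge3$. Then $w'=w\ge3$. Also $\Gamma$ is the whole moving part, since $K_0$ is positive on moving curves, so $h^0(\Gamma)\ge3$. Now (BN) gives $2(2g/3+2)\le K_0C\le2g-2-n$. With $g\le2n+1$ this yields $n\ge16$, a contradiction.
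\end{proof}

\begin{lemma}\label{half}
For each non-reduced $F\in|C|$ there is a divisor $A_F$ with
\[
0\le2A_F\le F,\qquad p-\sigma(F)\le x(2A_F),\qquad K_0A_F\le KA_F .
\]
\end{lemma}

\begin{proof}
As $\delta\le1$, either $Y$ is minimal or $R=E$ is its only $(-1)$-curve. Every multiple component $H\ne E$ of $F$ has $\kappa(H)>0$. For $H^2<0$ this follows from $\kappa(H)=p_a(H)-1-H^2$. For $H^2\ge0$ we have $K_0H>0$, and the index theorem gives $H^2\le n/4<4$ and $(K_0H)^2\ge K_0^2H^2$. Since $K_0^2\ge3p_g-7\ge8$, we get $KH\ge K_0H>H^2$.

Among the divisors $A$ with $0\le2A\le F$, choose $A_F$ to minimize $\kappa(F-2A)$. The second assertion says that this minimum is less than $\sigma(F)$. Let $\Delta$ be the sum of the components of odd multiplicity in $F$. Then $\kappa(\Delta)\le\sigma(F)$. The inequality is strict unless the components of $\Delta$ are disjoint and no component other than $E$ has even multiplicity. In that case $E$ does occur with even multiplicity and meets $\Delta$, because $F$ is connected and $n$ has no odd square factor. Then
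\[
\kappa(\Delta+2E)=\kappa(\Delta)+1-2E\Delta<\sigma(F).
\]
Finally, if $EA_F<0$, then $E\le A_F$, and the same computation shows that $A_F-E$ gives a smaller value. So $RA_F\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonred}]
Keep only those $F$ with $x(2A_F)\ge1$, and put $A=\sum A_F$. The $A_F$ are disjoint, and each $2A_F|_C$ is contained in the base divisor $B$. Together with Lemmas \ref{log} and \ref{half}, this gives
\begin{equation}\label{A}
2CA\le n,\qquad x(2A)\ge e+t .
\end{equation}
We will use the identities
\begin{equation}\label{id}
x(2G)=2x(G)+G^2,\qquad KG=4x(G)+2CG-x(2G).
\end{equation}

\emph{Step 1: $x(A_F)\le t$ for every $F$.} Suppose not. Since $K_0$ is nef, $K_0A_F\le\frac12K_0C=g-1-\frac12(n+\rho)$. Lemma \ref{bounds} implies $\rho\le2t$, so Lemma \ref{cliff} gives
\[
j\ge n/2+4-2w .
\]
On the other hand $n+j+t\le13+\iota$, and $n\ge12$ if $w=4$. This leaves only $t=0$ and $(w,n,j)=(3,10,3)$ or $(4,12,2)$. In both cases $Y$ is minimal, $KA_F=g-1-n/2$, and equality holds in Lemma \ref{cliff}. So $x(A_F)=1$. By \eqref{id}, $g-1-n/2\le4+n-1$, that is, $g\le3n/2+4$. This contradicts $g\ge20$ in the first case and $g\ge24$ in the second.

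\emph{Step 2: $x(A)\le t$.} Suppose not. By Step 1, $t$ is $1$ or $2$. Put $c_F=2CA_F-x(2A_F)$. By \eqref{A} and \eqref{e3},
\[
\textstyle\sum c_F\le n-e-t\le10-5t .
\]
Order the $F$ by increasing $c_F$. As $10-5t\ge0$, all partial sums of the $c_F$ obey the same bound. Let $G$ be the first partial sum of the $A_F$ with $x(G)\ge t+1$. By Step 1, $x(G)\le2t$. Lemma \ref{cliff}, Lemma \ref{half} and \eqref{id} give
\[
16-j\le K_0G\le KG\le4x(G)+10-5t\le10+3t .
\]
For $t=1$ this says $j\ge3$, contrary to Lemma \ref{bounds}. For $t=2$ that lemma gives $j=0$. Then equality holds throughout and $x(G)=t+2$, contrary to the strict inequality in Lemma \ref{cliff}.

\emph{Step 3.} By \eqref{e3}, \eqref{A}, Step 2 and the index theorem,
\[
3n-28+2j+t\le e-t\le x(2A)-2x(A)=A^2\le n/4 .
\]
Hence $n=10$, $j=t=0$, $x(A)=0$ and $x(2A)=2$. Then $Y$ is minimal, and \eqref{id} gives $KA\le8$. But Lemma \ref{cliff}, applied to $2A$, gives $2KA\ge g-3\ge17$. This contradiction proves the proposition and completes the proof of Theorem \ref{main}.
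\end{proof}

\end{document}
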